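# Borel summation of the corrections to the Tracy–Widom distribution for one-dimensional directed polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy distribution of a one-dimensional directed polymer in a $\delta$-correlated random potential is expanded about its Tracy–Widom limit in powers of $t^{-1/3}$, where $t$ is the dimensionless length. We prove that this expansion diverges, and that its Borel sum is nevertheless the exact distribution function for every $t>0$. Its first $t/8$ terms reproduce that function uniformly, with an error at most $e^{-t/24+o(t)}$. An explicit large-order formula for the coefficients shows that the constant $1/24$ is optimal.

## I. Introduction

The basic model of a directed polymer is an elastic line $\phi(\tau)$, pinned at $\phi(0)=\phi(L)=0$ and exposed to a quenched potential $V$ [1]. Its energy is

$$
H=\int_0^L d\tau\,\Big\{\tfrac12(\partial_\tau\phi)^2+V(\phi(\tau),\tau)\Big\}, \tag{1}
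$$

and we take $V$ to be centered and Gaussian, with covariance $u\,\delta(\tau-\tau')\delta(\phi-\phi')$. At inverse temperature $\beta$ the natural measure of length is $t=\beta^5u^2L$. Once the self-interaction is subtracted, the partition function equals $\beta^3u\,Z(t)$. Here $Z(t)$ is the value at the origin of the Itô solution of $\partial_tZ=\frac12\partial_x^2Z+\eta Z$, with unit white noise $\eta$ and initial condition $\delta(x)$. Thus $\ln Z$ is also the narrow wedge solution of the KPZ equation. We separate the extensive and the fluctuating parts by writing

$$
\ln Z(t)=-\frac t{24}+\lambda\chi,\qquad \lambda=(t/2)^{1/3},\qquad P(s,\lambda)=\mathrm{Prob}(\chi\le s). \tag{2}
$$

The function $P(s,\lambda)$ is the subject of this paper.

The replica Bethe ansatz for this system goes back to Kardar [2]. By summing over its whole spectrum, Dotsenko [3] and Calabrese, Le Doussal and Rosso [4] found that $P(s,\lambda)$ tends to the Tracy–Widom distribution $F_2(s)$ [5] as $\lambda\to\infty$. (The variable $f$ of Ref. [3] is $-2^{2/3}\chi$.) Finite-$t$ formulas were derived from the exclusion process by Sasamoto and Spohn [6], and were proved, together with the limit, by Amir, Corwin and Quastel [7]. Later work has covered general initial conditions [8] and the far tails [9].

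Less is known about the approach to the limit. The leading correction, a shift of order $1/\lambda$, was found in Ref. [6]. Dean, Le Doussal, Majumdar and Schehr [10] obtained further terms formally, by a Sommerfeld expansion of the Fermi factor in the exact solution; see also Ref. [11]. On the rigorous side, Cafasso, Claeys and Ruzza [12] showed that the logarithm of the Laplace transform of $Z$, in the same scaling, differs from $\ln F_2$ by $O(t^{-1/2})$ for bounded $s$. Expansions to any fixed order exist for longest increasing subsequences and for unitary matrix ensembles [13]. All these statements have power-law errors. They leave open whether the series

$$
P(s,\lambda)\sim\sum_{N\ge0}p_N(s)\,\lambda^{-N},\qquad p_0=F_2, \tag{3}
$$

converges, how accurate it can be made, and whether it determines the distribution at finite length.

We answer these three questions. The method is to treat the difference between the Fermi factor and a sharp step as a perturbation, as in Refs. [6,10], and to estimate all orders at once. The coefficients $p_N$ are given in Eq. (19) below in terms of the resolvent of the Airy kernel. Let

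$$
R_M(s)=P(s,\lambda)-\sum_{N<M}p_N(s)\lambda^{-N},\qquad \Delta_M=\sup_{s\in\mathbb R}|R_M(s)|. \tag{4}
$$

We prove the following.

**(A)** There is a constant $C$ such that, for all sufficiently large $t$,

$$
\Delta_{\lfloor t/8\rfloor}\le\exp\Big(-\frac t{24}+Ct^{5/6}\Big). \tag{5}
$$

**(B)** For every real $s$, the Borel transform $\hat P(s,\rho)=\sum_{N\ge1}p_N(s)\rho^{N-1}/(N-1)!$ is an entire function of $\rho$. For **every** $\lambda>0$,

$$
P(s,\lambda)=F_2(s)+\int_0^\infty d\rho\;e^{-\lambda\rho}\,\hat P(s,\rho), \tag{6}
$$

and the integral converges absolutely. The identity may be differentiated in $s$ any number of times, so it also gives the density.

**(C)** For every real $s$, as $N\to\infty$,

$$
p_N(s)=\frac{(-1)^NF_2(s)}{6\pi^{3/2}}\,12^{\frac N3-\frac12}\,\Gamma\Big(\frac N3-\frac12\Big)\,e^{-\frac s2(4N)^{1/3}}\Big[\cos\Big(\frac{\pi N}3-\frac{\sqrt3}2s(4N)^{1/3}\Big)+o(1)\Big]. \tag{7}
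$$

Consequently the series (3) diverges for all $s$ and $t$. Moreover, there is a constant $c>0$ such that for all sufficiently large $t$ and all $M\ge1$,

$$
\Delta_M+\Delta_{M+1}\ge c\,t^{-1}e^{-t/24}. \tag{8}
$$

The argument starts from the rigorous finite-$t$ formula and does not use replicas. Below, $C$ and $c$ are positive constants that may change from line to line.

---

We begin with the published results that we need. Let $A(z)\in L^2(0,\infty)$ be the function $\xi\mapsto\mathrm{Ai}(z+\xi)$, which depends holomorphically on $z\in\mathbb C$. With the bilinear form $(f,g)=\int_0^\infty fg$, the Airy kernel is $K(x,y)=(A(x),A(y))$. Let $a_1>a_2>\dots$ be the points of the determinantal process with this kernel, and put $\sigma(y)=1/(1+e^{-y})$. The exact solution [3,4,6,7], in the form stated by Borodin and Gorin [14], says that for real $s$ and $\lambda>0$

$$
Q(s,\lambda)\equiv\mathbb E\exp\big(-e^{\lambda(\chi-s)}\big)=\mathbb E\prod_k\frac1{1+e^{\lambda(a_k-s)}}=\det\Big(1-\int_{\mathbb R}dx\,\sigma(\lambda(x-s))\,A(x)\otimes A(x)\Big). \tag{9}
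$$

Replacing $\sigma$ by the step function $\theta$ gives $F_2(s)=\det(1-B)$, where $B=\int_s^\infty dx\,A(x)\otimes A(x)$. The eigenvalues $1>b_1\ge b_2\ge\dots$ of $B$ are those of the Airy kernel on $(s,\infty)$. As $s\to-\infty$,

$$
\ln F_2(s)\sim-\frac{|s|^3}{12},\qquad \ln(1-b_1)\sim-\frac{2\sqrt2}{3}|s|^{3/2}. \tag{10}
$$

Both relations were predicted in Ref. [5]. They are proved in Refs. [15] and [16], respectively.

We also need a bound on $\kappa(z)=\|A(z)\|^2$. The standard Airy asymptotics give $|\mathrm{Ai}(z)|\le C(1+|z|)^{-1/4}e^{h(z)}$ in the whole plane, where $h(z)=-\frac23\mathrm{Re}\,z^{3/2}$ with the principal branch. The function $h(z+\xi)$ is nonincreasing in $\xi$, and its slope is at most $-1$ for $\xi\ge2|z|+1$. Hence $\kappa(z)\le C(1+|z|)^{1/2}e^{2h(z)}$. Since $|\nabla h|=|z|^{1/2}$, we obtain for real $x$ and complex $z$

$$
\kappa(x+z)\le C(1+|x|+|z|)^{1/2}\exp\Big(-\tfrac43x_+^{3/2}+2|x|^{1/2}|z|+\tfrac43|z|^{3/2}\Big), \tag{11}
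$$

where $x_+=\max(x,0)$. By its definition, $\kappa(x+z)$ decreases in $x$. So for $S\ge1$ and $s\ge-S$,

$$
\kappa(s+z)\le C\sqrt S\,e^{3\sqrt S|z|+\frac43|z|^{3/2}}\quad(z\in\mathbb C),\qquad \kappa(s+z)\le C\sqrt S\,e^{|z|/2}\quad(z\in\mathbb R). \tag{12}
$$

The first step is to pass from $Q$ to the distribution function. Let $\Lambda(w)$ be the Laplace transform of $e^{\lambda(\chi-s)}$. For $w>0$, Eq. (9) gives

$$
\Lambda(w)=Q(s-\lambda^{-1}\ln w,\lambda)=\mathbb E\prod_k\big(1+we^{\lambda(a_k-s)}\big)^{-1}. \tag{13}
$$

The last expression continues analytically to $|\arg w|<\pi$. For $|\arg\zeta|\le3\pi/4$ one has

$$
|1+\zeta|\ge\frac{\max(1,|\zeta|)}{\sqrt2},\qquad \frac1{|1+\zeta|}\le1+\sqrt2\,|\zeta|\,\theta(\sqrt2-|\zeta|).
$$

Hadamard's inequality gives $\mathbb E\prod_k(1+g(a_k))\le\exp\int g(x)K(x,x)dx$ for $g\ge0$, and $K(x,x)\le C(1+|x|)^{1/2}$. At fixed $s$ and $\lambda$ it follows that $|\Lambda(w)|\le\exp[C(1+\ln|w|)^{1/2}]$ in the region $|w|\ge1$, $|\arg w|\le3\pi/4$.

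Let $\mathcal C$ be the boundary of this region, oriented upwards. Since $\Lambda(w)/w\to0$ uniformly in the region, Jordan's lemma allows us to move the Laplace inversion contour onto $\mathcal C$:

$$
P(s,\lambda)=\frac1{2\pi i}\int_{\mathcal C}\frac{dw}w\,e^w\Lambda(w). \tag{14}
$$

The same integral with $e^{wx}$ in place of $e^w$ is continuous in $x>0$, so the distribution has no atoms. Equation (14) is a form of the contour formula of Ref. [7].

We now factor $1-B$ out of the determinant that represents $\Lambda(w)$. With $G=(1-B)^{-1}$, define

$$
J_n(z_1,\dots,z_n)=F_2(s)\det\big[(A(s+z_i),GA(s+z_j))\big]_{i,j=1}^n,
$$

$$
W_n(y)=\frac1{2\pi i}\int_{\mathcal C}\frac{dw}w\,e^w\prod_{i=1}^nf_w(y_i),\qquad f_w(y)=\frac{we^y}{1+we^y}-\theta(y). \tag{15}
$$

The Fredholm expansion of the remaining factor turns Eq. (14) into

$$
P(s,\lambda)=F_2(s)+\sum_{n\ge1}\frac{(-1)^n}{n!\,\lambda^n}\int_{\mathbb R^n}dy\;J_n(y/\lambda)\,W_n(y). \tag{16}
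$$

On $\mathcal C$ we have $|f_w(y)|\le\sqrt2\,|w|e^{-|y|}$, and therefore

$$
|W_n(y)|\le C^nn!\,e^{-Y},\qquad Y=\sum_i|y_i|. \tag{17}
$$

To estimate $J_n$, write it as $F_2(s)(\Psi,G^{\wedge n}\Psi)$, where $\Psi=A(s+z_1)\wedge\dots\wedge A(s+z_n)$. The norm of the exterior power $G^{\wedge n}$ is $\prod_{j\le n}(1-b_j)^{-1}$. Thus

$$
|J_n(z)|\le\Pi_n(s)\prod_{i=1}^n\kappa(s+z_i),\qquad \Pi_n(s)=\prod_{j>n}(1-b_j)\le1. \tag{18}
$$

By Eqs. (12), (17) and (18), the sum and the integrals leading to Eq. (16) converge absolutely when $s\ge-S$ and $\lambda\ge C\sqrt S$. We use Eq. (16) only in this range.

Let $J_{n,k}$ be the homogeneous part of degree $k$ of the entire function $J_n$. Since $\Psi$ is antisymmetric in the $z_i$, it is divisible by their Vandermonde determinant, so $J_{n,k}=0$ for $k<n(n-1)$. Collecting powers of $1/\lambda$ in Eq. (16), we define for $N\ge1$

$$
p_N(s)=\sum_{1\le n\le\sqrt N}\frac{(-1)^n}{n!}\int_{\mathbb R^n}dy\;J_{n,N-n}(y)\,W_n(y). \tag{19}
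$$

For example, a residue calculation gives

$$
W_1(y)=\exp(-e^{-y})-\theta(y), \tag{20}
$$

while $\partial_sB=-A(s)\otimes A(s)$ gives $J_1(0)=F_2'$ and $J_1'(0)=F_2''$. Hence $p_1=\gamma F_2'$ and $p_2=(\gamma^2/2+\pi^2/12)F_2''$, where $\gamma$ is Euler's constant. The first of these is the shift found in Ref. [6].

---

We turn to the truncation error. Fix $y\neq0$ and $r>0$, and consider the entire function $g(\zeta)=J_n(\zeta y/Y)$. The moduli of the arguments of $J_n$ add up to $|\zeta|$, and $\sum|z_i|^{3/2}\le(\sum|z_i|)^{3/2}$. For $s\ge-S$, Eqs. (12) and (18) therefore give

$$
|g(\zeta)|\le D_n\equiv\Pi_n(s)(C\sqrt S)^ne^{\Phi}\quad\text{for }|\zeta|\le r,\qquad \Phi=\tfrac43r^{3/2}+3\sqrt S\,r. \tag{21}
$$

They also give $|g(\zeta)|\le D_ne^{\zeta/2}$ for all real $\zeta\ge0$.

Let $g_k$ be the sum of the Taylor terms of $g$ of degree less than $k$, with $g_0=0$. Then

$$
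|g(\zeta)-g_k(\zeta)|\le(k+1)D_n\,(\zeta/r)^k\,e^{\zeta/2}\qquad(\zeta\ge0). \tag{22}
$$

For $\zeta\le r$ this follows from Cauchy's inequalities and the maximum principle applied to $(g-g_k)/\zeta^k$. For $\zeta>r$, the function $g$ and each of the $k$ terms of $g_k$ are separately bounded by $D_n(\zeta/r)^ke^{\zeta/2}$.

In the $n$th term of Eq. (16), take $\zeta=Y/\lambda$ and $k=\max(M-n,0)$. The polynomials $g_k$ then produce exactly the terms $1\le N<M$ of the series (3). For integrands depending only on $Y$, the measure $dy$ becomes $2^nY^{n-1}dY/(n-1)!$. By Eqs. (17) and (22), a term with $n\le M$ contributes to $|R_M|$ at most

$$
\frac{M!\,e^{\Phi}}{(\lambda-\frac12)^Mr^M}\;\frac{(C\sqrt S\,r)^n}{(n-1)!}.
$$

A term with $n>M$ contributes at most $e^\Phi[C\sqrt S/(\lambda-\frac12)]^n$. When $\lambda/\sqrt S$ is large enough, the latter terms sum to at most $e^\Phi[C\sqrt S/(\lambda-\frac12)]^M$, and $(C\sqrt S)^M\le M!\,r^{-M}e^{C\sqrt S r}$. Altogether,

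$$
|R_M(s)|\le\frac{M!}{(\lambda-\frac12)^Mr^M}\exp\Big(\tfrac43r^{3/2}+C\sqrt S\,r\Big).
$$

We choose $r=(M/2)^{2/3}$ and apply Stirling's formula. This gives, for all $M\ge1$, $s\ge-S$ and $\lambda\ge C\sqrt S$,

$$
|R_M(s)|\le\Big(\frac{4M}e\Big)^{M/3}\Big(\lambda-\frac12\Big)^{-M}\exp\big(C\sqrt S\,M^{2/3}\big). \tag{23}
$$

In particular, Eq. (3) is a genuine asymptotic expansion.

The same computation applies to the coefficients (19), with Cauchy's inequality $|J_{n,k}(y)|\le D_n(Y/r)^k$ in place of Eq. (22). Only $n\le\sqrt N$ occurs, and $\Pi_n$ increases with $n$, so

$$
|p_N(s)|\le\Pi_{\lfloor\sqrt N\rfloor}(s)\Big(\frac{4N}e\Big)^{N/3}\exp\big(C\sqrt S\,N^{2/3}\big),\qquad s\ge-S. \tag{24}
$$

Now let $t$ be large, and take $M=\lfloor t/8\rfloor=\lfloor\lambda^3/4\rfloor$ and $S=10\lambda$. For $s\ge-S$, Eq. (23) yields

$$
|R_M(s)|\le\exp\big(-M/3+C\lambda^{5/2}\big)\le\exp\big(-t/24+Ct^{5/6}\big). \tag{25}
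$$

It remains to treat $s\le-S$. There every $n\le\sqrt M$ satisfies $n\le(|s|/10)^{3/2}$, so Eq. (10) implies

$$
\Pi_n(s)\le F_2(s)(1-b_1)^{-n}\le\exp\big(-|s|^3/13+n|s|^{3/2}\big)\le e^{-|s|^3/23}.
$$

We use Eq. (24) with $|s|$ in place of $S$, and note that $(4N/e)^{N/3}\le\lambda^N$ for $N\le M$. The result is

$$
\sum_{N<M}|p_N(s)|\lambda^{-N}\le M\exp\big(-|s|^3/23+C|s|^{1/2}\lambda^2\big)\le e^{-t/2}\qquad(s\le-S).
$$

By monotonicity in $s$, we also have $0\le P(s,\lambda)\le P(-S,\lambda)\le e^{-t/2}+|R_M(-S)|$. Thus Eq. (25) holds for all real $s$, with a larger constant. This proves (A).

---

Next we sum the series. Equation (24) already shows that $\hat P(s,\rho)$ is entire in $\rho$. To prove Eq. (6) for all $\lambda>0$, we carry out the operations (9) and (14) inside a Banach algebra of Laplace transforms. Such algebras are a standard tool in Borel summation [17].

Fix $0<\mu\le1$. Let $\mathcal L_\mu$ consist of the functions of $\lambda\ge\mu$ of the form

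$$
\varphi(\lambda)=\varphi_0+\int_0^\infty d\rho\,e^{-\lambda\rho}\hat\varphi(\rho),\qquad \hat\varphi(\rho)=\sum_{N\ge1}\frac{\varphi_N\,\rho^{N-1}}{(N-1)!}\quad\text{for }0<\rho<\frac1\mu,
$$

for which the norm

$$
\|\varphi\|_\mu=\max\Big\{|\varphi_0|+\int_0^\infty d\rho\,e^{-\mu\rho}|\hat\varphi(\rho)|,\ \ \sum_{N\ge0}\frac{|\varphi_N|}{\mu^NN!}\Big\} \tag{26}
$$

is finite. Multiplication corresponds to convolution in $\rho$ and to the Cauchy product of the sequences $\varphi_N$. Both expressions in Eq. (26) are submultiplicative, the second because $(N+N')!\ge N!\,N'!$. The second expression also controls the $L^1$ norm of $\hat\varphi$ on $(0,1/\mu)$, so limits in the two are compatible and the space is complete.

Thus $\mathcal L_\mu$ is a commutative Banach algebra. Evaluation at any $\lambda\ge\mu$ is a continuous homomorphism, and the function $1/\lambda$ has norm $1/\mu$.

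Fermi integrals belong to this algebra. Put $\omega(x)=e^{-x}$ for $x\ge0$ and $\omega(x)=e^{\mu|x|/4}$ for $x<0$. We claim that if $\psi$ is entire and $|\psi(z)|\le D\,\omega(\mathrm{Re}\,z)^2$ for $|\mathrm{Im}\,z|\le2/\mu$, then

$$
\Big\|\int_{\mathbb R}dx\,\sigma(\lambda x)\psi(x)\Big\|_\mu\le C_\mu D. \tag{27}
$$

To see this, set $\delta(x)=\psi(-x)-\psi(x)$. The integral equals $\int_0^\infty\psi\,dx+\int_0^\infty\delta(x)(1+e^{\lambda x})^{-1}dx$. Expanding the last factor in powers of $e^{-\lambda x}$, we find

$$
\hat\varphi(\rho)=\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\delta(\rho/m).
$$

Because $\delta(0)=0$, we have $|\delta(x)|\le C_\mu D\min(x,1)e^{\mu x/2}$ for $x\ge0$. Hence

$$
\int_0^\infty e^{-\mu\rho}|\hat\varphi|\,d\rho\le\int_0^\infty\frac{|\delta(x)|\,dx}{e^{\mu x}-1}\le C_\mu D,
$$

which also justifies the expansion. The Taylor coefficients are $\varphi_N=\delta^{(N-1)}(0)\sum_m(-1)^{m-1}m^{-N}$. Cauchy's inequality on the circle of radius $2/\mu$ bounds them by $C_\mu D\,(N-1)!\,(\mu/2)^{N-1}$. This proves Eq. (27).

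To handle the determinant we need a basis in which its matrix decays rapidly. Let $e_0,e_1,\dots$ be obtained from $A(0),A'(0),A''(0),\dots$ by Gram–Schmidt orthonormalization. Their closed span contains every $A(z)$. The entire function $\psi_j(z)=(e_j,A(z))$ is bounded by $\kappa(z)^{1/2}$ and vanishes at the origin to order at least $j$. For $R\ge1$ and $|\mathrm{Im}\,z|\le R$, we claim that

$$
|\psi_j(z)|\le\exp\big(C_\mu R^2-c_\mu j^{2/3}\big)\,\omega(x),\qquad x=\mathrm{Re}\,z. \tag{28}
$$

Indeed, Eq. (11) gives $|\psi_j(z)|\le\exp(C_\mu R^2-\mu|x|/8)\,\omega(x)$, which suffices when $|x|\ge cj^{2/3}$. When $|x|<cj^{2/3}$, the Schwarz lemma on the disc of radius $2|z|$ gives

$$
|\psi_j(z)|\le2^{-j}\exp\big(C(|x|+R)^{3/2}\big)\le\exp\big(CR^{3/2}-j/2\big)\,\omega(x),
$$

provided $c$ is small enough. So Eq. (28) holds in both cases.

In this basis, the operator in Eq. (9) has the matrix elements

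$$
T_{jk}(s)=\int_{\mathbb R}dx\,\sigma(\lambda x)\,\psi_j(s+x)\psi_k(s+x).
$$

We now allow $s$ to be complex. By Eqs. (27) and (28), and because $\ln\omega$ is Lipschitz,

$$
\|T_{jk}(s)\|_\mu\le\exp\big(C_\mu R^2-c_\mu j^{2/3}-c_\mu k^{2/3}\big)\qquad(|s|\le R).
$$

The bounds on the integrand are locally uniform in $s$, so Cauchy's formula shows that $T_{jk}$ is an entire function with values in $\mathcal L_\mu$.

Expand $\det(1-T)$ as the sum of the principal minors of $-T$. The minor with index set $I$ has norm at most $\prod_{j\in I}\sum_k\|T_{jk}\|_\mu$. The sum therefore converges absolutely in $\mathcal L_\mu$, and

$$
\|Q(s,\cdot)\|_\mu\le\prod_{j\ge0}\Big(1+e^{C_\mu R^2-c_\mu j^{2/3}}\Big)\le e^{C_\mu R^5}\qquad(|s|\le R). \tag{29}
$$

For the last inequality, note that the exponent is positive for only $O(R^3)$ values of $j$. We have thus extended $Q$ to an entire function of $s$, of finite order, with values in $\mathcal L_\mu$.

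Consider next the series

$$
\sum_{k\ge0}\frac{(-\ln w)^k}{k!}\,\lambda^{-k}\,\partial_s^kQ(s,\lambda). \tag{30}
$$

Apply Cauchy's inequality on the circle of radius $1+2|\ln w|/\mu$ about $s$. By Eq. (29), the series converges in $\mathcal L_\mu$, with norm at most $\exp[C_\mu(1+|s|+|\ln w|)^5]$. For real $s$ and $\lambda\ge\mu$, its value is analytic in $w$ and equals $\Lambda(w)$ for $w>0$, by Eq. (13). It therefore equals $\Lambda(w)$ on $\mathcal C$ as well.

Since $e^w$ decays exponentially along $\mathcal C$, the integral (14) converges in $\mathcal L_\mu$, locally uniformly in complex $s$. We conclude that $P(s,\cdot)$ belongs to $\mathcal L_\mu$ and is an entire function of $s$ with values in this algebra.

By Watson's lemma, any $\varphi\in\mathcal L_\mu$ has the asymptotic expansion $\sum_N\varphi_N\lambda^{-N}$. Comparison with Eq. (23) shows that for $\varphi=P(s,\cdot)$ we have $\varphi_N=p_N(s)$. Hence $\hat\varphi(\rho)=\hat P(s,\rho)$ on $(0,1/\mu)$. By uniqueness of the Laplace transform, $\hat\varphi$ does not depend on $\mu$. As $\mu$ can be arbitrarily small, $\hat\varphi=\hat P(s,\cdot)$ on the whole half-line, and $e^{-\mu\rho}\hat P$ is integrable for every $\mu>0$. Differentiation in $s$ is permitted by analyticity in $\mathcal L_\mu$. This proves (B).

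---

Finally we find the large-order behavior of the coefficients. From now on $s$ is fixed, and constants may depend on it. We will show that the term $n=1$ dominates Eq. (19).

The contour representation of the Airy function gives

$$
A^{(j)}(s)=\frac1{2\pi i}\int dq\,(-q)^je^{q^3/3-qs}E_q,\qquad E_q(\xi)=e^{-q\xi}, \tag{31}
$$

where the contour consists of the rays $\arg q=\pm\pi/3$. On these rays $\|E_q\|=|q|^{-1/2}$. Therefore

$$
m_k\equiv\sum_{j=0}^k\binom kj\|A^{(j)}(s)\|\,\|A^{(k-j)}(s)\|\le\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{dq\,dq'}{\sqrt{qq'}}\,(q+q')^ke^{-(q^3+q'^3)/3-s(q+q')/2}. \tag{32}
$$

Substitute $q,q'=\frac v2(1\pm\sin\vartheta)$. The angular integral is $\int_{-\pi/2}^{\pi/2}e^{-v^3\sin^2\vartheta/4}d\vartheta\le C(1+v)^{-3/2}$, so that

$$
m_k\le C\nu_k,\qquad \nu_k=\int_0^\infty dv\,\frac{v^k}{(1+v)^{3/2}}\,e^{-v^3/12-sv/2}. \tag{33}
$$

For large $k$ this integral is concentrated within $O(k^{-1/6})$ of $v_k=(4k)^{1/3}$. Laplace's method gives

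$$
\nu_k\sim\frac13\,12^{\frac k3-\frac16}\,\Gamma\Big(\frac k3-\frac16\Big)e^{-sv_k/2},\qquad \frac{\nu_k}{\nu_{k-1}}\sim(4k)^{1/3}. \tag{34}
$$

The terms $n\ge2$ are handled by a convolution argument of the kind used by Bender [18]. The moment sequence $\nu_k$ is log-convex, so $\nu_j\nu_{k-j}$ is nonincreasing in $j$ for $j\le k/2$. The products with $j=0,1,2$ are $O(\nu_k)$. Each of those with $3\le j\le k/2$ is at most $\nu_3\nu_{k-3}=O(\nu_k/k)$. Thus $\sum_j\nu_j\nu_{k-j}\le C\nu_k$, and by induction

$$
\sum_{k_1+\dots+k_n=k}\nu_{k_1}\cdots\nu_{k_n}\le C^n\nu_k. \tag{35}
$$

Apply the Leibniz rule to $J_n=F_2(s)(\Psi,G^{\wedge n}\Psi)$. As in Eq. (18), the coefficient of $\prod_iz_i^{k_i}$ is at most $\prod_im_{k_i}/k_i!$ in modulus. By Eq. (17), the integral of $|W_n|\prod_i|y_i|^{k_i}$ is at most $C^nn!\prod_ik_i!$. With Eq. (35), the $n$th term of Eq. (19) is therefore at most $C^n\nu_{N-n}$. Since $\nu_k/\nu_{k-1}\to\infty$, all terms with $n\ge2$ together are $O(\nu_{N-2})=o(\nu_{N-1})$.

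For $n=1$, Eq. (20) gives $W_1(y)=-\theta(y)e^{-y}+O(e^{-2|y|})$, and so $\int y^{N-1}W_1\,dy=-(N-1)!\,[1+O(2^{-N})]$. Hence

$$
p_N(s)=J_1^{(N-1)}(0)+o(\nu_{N-1}). \tag{36}
$$

We split

$$
J_1(z)=F_2(s)\big[K(s+z,s+z)+(A(s+z),(G-1)A(s+z))\big].
$$

The operator $G-1$ is compact and symmetric, and $E_q/\|E_q\|$ tends weakly to zero along the two rays. Thus $(E_q,(G-1)E_{q'})=o(\|E_q\|\|E_{q'}\|)$ as $|q|+|q'|\to\infty$. Insert Eq. (31) and repeat the estimate (32). Any bounded range of $v$ contributes only $O(C^k)$, so the $k$th derivative of the second term at $z=0$ is $o(\nu_k)$.

For the first term we use the identity [14,19]

$$
\int_{\mathbb R}dx\,e^{qx}K(x,x)=\frac{e^{q^3/12}}{2\sqrt\pi\,q^{3/2}},\qquad \mathrm{Re}\,q>0. \tag{37}
$$

We invert this transform, differentiate $k\ge1$ times, and move the contour onto the rays $\arg q=\pm\pi/3$:

$$
\frac{d^k}{ds^k}K(s,s)=\frac{(-1)^k}{2\pi^{3/2}}\,\mathrm{Im}\Big[e^{i\pi(k-\frac12)/3}\int_0^\infty dv\,v^{k-\frac32}\exp\Big(-\frac{v^3}{12}-sv\,e^{i\pi/3}\Big)\Big].
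$$

The peak of the integrand has vanishing width, so the phase may be frozen at $v_k$. The result is

$$
\frac{d^k}{ds^k}K(s,s)=\frac{(-1)^k\nu_k}{2\pi^{3/2}}\Big[\sin\Big(\frac{\pi(k-\frac12)}3-\frac{\sqrt3}2sv_k\Big)+o(1)\Big]. \tag{38}
$$

Equations (34), (36) and (38), with $k=N-1$, give Eq. (7).

The phase in Eq. (7) advances by $\pi/3+o(1)$ at each step, so the cosine cannot be small for two consecutive large $N$. The terms of the series (3) are therefore unbounded for every $s$ and $\lambda$.

At $s=0$ the cosine has modulus at least $1/2$. Hence $|p_N(0)|\ge cN^{-1}(4N/e)^{N/3}$ for all $N$ beyond some $N_0$. The minimum over $N$ of $(4N/e\lambda^3)^{N/3}$ is at least $e^{-\lambda^3/12}=e^{-t/24}$, and for $N>t$ this quantity exceeds $(8/e)^{N/3}$. So for every $M\ge N_0$,

$$
\Delta_M+\Delta_{M+1}\ge|R_M(0)-R_{M+1}(0)|=|p_M(0)|\lambda^{-M}\ge c\,t^{-1}e^{-t/24}.
$$

For each of the finitely many $M<N_0$, Eq. (23) shows that $R_M(0)$ is asymptotic to the first nonzero omitted term, which is a power of $1/t$. This proves Eq. (8) and completes the proof of (C).

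The Tracy–Widom law is thus the first term of a divergent series which determines the free energy distribution at every length, temperature and disorder strength. The constant $1/24$ has a simple origin. At $q=\lambda$, the right side of Eq. (37) equals $e^{t/24}/\sqrt{2\pi t}$, which is the one-replica moment $\mathbb E\,e^{\lambda\chi}$. The first term of the replica series of Refs. [3,4] therefore governs the late terms of the expansion, and the extensive free energy in Eq. (2) sets its best accuracy. We do not claim that the exponent $5/6$ in Eq. (5) is optimal.

The determinant $Q$ also describes the rightmost particle of a trapped Fermi gas at finite temperature [10]. Since Eq. (29) holds for every $\mu$, the low-temperature expansion in that problem is likewise Borel summable to the exact answer at all temperatures.
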